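\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\repdim}{repdim}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Representation dimension of multiserial algebras]{Optimal bounds for the representation dimension of multiserial and special multiserial algebras}
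\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{representation dimension, finitistic dimension, multiserial algebra, special multiserial algebra}
\subjclass[2010]{16G10, 16E10}

\begin{abstract}
We prove that every special multiserial algebra has representation dimension at most four, and every multiserial algebra at most five. Both bounds are attained, over any algebraically closed field, by explicit algebras with radical cube zero. Thus the bound three, known for monomial and for self-injective special multiserial algebras, fails in general. We show that it does extend to special multiserial algebras with binomial relations and to self-injective multiserial algebras. We also deduce the finitistic dimension conjecture and the Auslander--Reiten conjecture for all multiserial algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander's representation dimension \cite{A} links the representation type of an algebra to its homological properties. It is at most two exactly for the algebras of finite representation type, and it can be arbitrarily large \cite{R}. Algebras of representation dimension at most three satisfy the finitistic dimension conjecture \cite{IT} and the Auslander--Reiten conjecture \cite{ZZ}. Counterexamples to both conjectures have recently been announced \cite{OA1, OA2}, so one would like to know for which classes of algebras they hold.

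Erdmann, Holm, Iyama and Schr\"oer \cite{EHIS} obtained the bound three for algebras with a radical embedding into a representation finite algebra, and deduced it for special biserial algebras. A recent preprint of Chen, Chen, Wen and Xia \cite{CCWX} establishes it for all tame algebras.

Multiserial and special multiserial algebras \cite{HW, GS} are the mostly wild analogues of biserial and special biserial algebras. Schroll \cite{S} constructed a radical embedding of any monomial special multiserial algebra into a representation finite algebra. She concluded that a special multiserial algebra has representation dimension at most three if it is monomial or self-injective, and that its finitistic dimension is always finite. To our knowledge, no bound on the representation dimension of arbitrary special multiserial algebras was known.

In this paper we remove the hypotheses `monomial' and `self-injective', and then also `special', and in each case we find the optimal bound. In place of a radical embedding we use approximations by a finite set of uniserial modules, together with a description of the injective modules modulo their socles. Our results, over an algebraically closed field $K$ of any characteristic, are the following.

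\begin{theorem}\label{upper}
Let $A$ be a multiserial algebra. Then $\repdim(A)\le 5$. If $A$ is special multiserial, then $\repdim(A)\le 4$.
\end{theorem}

\begin{theorem}\label{sharp}
Both bounds are attained by algebras with radical cube zero:
\begin{enumerate}
\item there is a special multiserial algebra $A$ with $\dim_K A=30$ and $\repdim(A)=4$;
\item there is a multiserial algebra $A$ with four simple modules and $\repdim(A)=5$.
\end{enumerate}
\end{theorem}

The algebra in (1) has relations with four terms. With at most two terms, the bound three survives. The next theorem contains the bounds of \cite{S}, and that of \cite{EHIS} for special biserial algebras.

\begin{theorem}\label{three}
We have $\repdim(A)\le 3$ in each of the following cases:
\begin{enumerate}
\item $A$ is self-injective and multiserial;
\item $A=KQ/I$ satisfies the special multiserial condition {\rm (S)} below, and $I$ is generated by paths and by linear combinations of two paths.
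\end{enumerate}
\end{theorem}

Its proof also yields the following.

\begin{cor}\label{findim}
Every multiserial algebra has finite finitistic dimension and satisfies the Auslander--Reiten conjecture.
\end{cor}

The lower bounds rest on Oppermann's method of lattices \cite{O}. In its original form this method bounds from below the length of resolutions by summands of a fixed module. Over a multiserial algebra there are always such resolutions of length two, so it cannot detect the value five. We therefore apply it relative to the injective modules. Note that the representation dimension in Theorem~\ref{sharp}(2) exceeds the Loewy length by two.

\section{Background}

All notions considered are Morita invariant, so we take $A=KQ/I$ with $Q$ a finite quiver and $I$ admissible. Paths are composed from left to right and maps from right to left. Modules are finitely generated right modules. We write $J$ for the radical of $A$, $e_v$ for the idempotent at a vertex $v$, and $D=\Hom_K(-,K)$. Elements of $e_vAe_w$ are called \emph{uniform}. A module is \emph{local} if its top is simple.

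\begin{definition}[\cite{HW, GS}]{\rm
The algebra $A$ is \emph{multiserial} if $J$, both as a right and as a left module, is a sum of uniserial submodules whose pairwise intersections are zero or simple. It is \emph{special multiserial} if it has a presentation satisfying

(S) for every arrow $a$, at most one arrow $b$ has $ab\notin I$, and at most one arrow $c$ has $ca\notin I$.}
\end{definition}

Special multiserial algebras are multiserial \cite{GS}. Our upper bounds do not use the condition on intersections.

Let $\cC=\add C$ for a module $C$. A map $C_0\to X$ with $C_0\in\cC$ is a \emph{$\cC$-approximation} if every map $C\to X$ factors through it. We write $\pd_{\cC}X$ for the projective dimension of $\Hom_A(C,X)$ over $\End_A(C)$. If $Y$ is the kernel of a $\cC$-approximation of $X$, then $\pd_\cC X\le \pd_\cC Y+1$.

The \emph{representation dimension} $\repdim(A)$ is the least value of $\gldim\End_A(M)$ for modules $M$ with $A\oplus DA\in\add M$.

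\begin{lemma}[{\cite{A}, \cite[Lemma 2.1]{EHIS}}]\label{aus}
Let $A\oplus DA\in\cM=\add M$ and $d\ge1$. Then $\gldim\End_A(M)\le d+2$ if and only if $\pd_\cM X\le d$ for all indecomposable $X$.
\end{lemma}

\begin{theorem}[{\cite{IT}, \cite[Theorem 2.3]{W}, \cite[Theorem I]{ZZ}}]\label{IT}
Suppose there is a module $V$ such that the first syzygy of every module $X$ occurs in an exact sequence $0\to V_1\to V_0\to\Omega X\to0$ with $V_0,V_1\in\add V$. Then the finitistic dimension $\sup\{\pd X\mid \pd X<\infty\}$ is finite. Moreover, the Auslander--Reiten conjecture holds: if $\Ext^i_A(X,X\oplus A)=0$ for all $i>0$, then $X$ is projective.
\end{theorem}

We often use the following observation from the proof of \cite[Theorem 1.1]{EHIS}. Let $\eps\colon U\to X$ and $g\colon Z\to X$ be maps, and suppose that the restriction of $g$ to a submodule $Z'$ has the form $\eps h$. Then $(u,z)\mapsto(u+h(z),z)$ gives
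\begin{equation}\label{split}
\ker(\eps,g)\cap(U\oplus Z')\cong\ker\eps\oplus Z'.
\end{equation}
If $Z'=g^{-1}(\im\eps)$, the left hand side is all of $\ker(\eps,g)$.

\section{Some results on multiserial algebras}

In this section and the next, $A$ is multiserial. We begin with an analogue of the bisected presentations of biserial algebras \cite{VC}; see \cite{HW} for earlier structure theory of multiserial algebras.

\begin{lemma}\label{bases}
There are two families $a_1,\dots,a_n$ and $b_1,\dots,b_n$ of uniform elements of $J$, each inducing a basis of $J/J^2$, such that all $a_iA$ and all $Ab_j$ are uniserial and $a_ib_j=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
A uniserial right ideal $U$ is contained in the sum of its factor modules $e_vU$, and these have uniform generators. The same holds on the left. So there are families with all the stated properties except possibly the last. Each family generates $J$ both as a left and as a right ideal.

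Suppose that $a_ib_j=0$ whenever $i\neq j$ and $\min(i,j)<s$. If $a_ib_j=0$ for all $i,j\ge s$, we are done. Otherwise renumber each family so that $z=a_sb_s$ maximises $\dim Aa_ib_jA$ among $i,j\ge s$. The uniserial module $a_sJ=\sum_{j\ge s}a_sb_jA$ equals some $a_sb_jA$. By maximality $z\notin a_sb_jJ$, so $a_sJ=zA$. Similarly $Jb_s=Az$.

For $j>s$ write $a_sb_j=zw_j$ and $a_jb_s=u_jz$, and set
\[ a_j'=a_j-u_ja_s,\qquad b_j'=b_j-b_sw_j. \]
We can choose $u_j$ and $w_j$ so that these elements are uniform. Replacing $a_j,b_j$ by $a_j',b_j'$ gives bases of $J/J^2$ again and preserves the zero products already obtained. In addition, $a_sb_j'=0=a_j'b_s$. Finally
\[ a_j'J=\sum_{l>s}a_j'b_l'A=\sum_{l>s}a_jb_l'A\subseteq a_jA. \]
So the local module $a_j'A$ has uniserial radical, and is therefore uniserial. The same argument applies to $Ab_j'$. The lemma follows by induction on $s$.
\end{proof}

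We fix such families. \emph{If {\rm (S)} holds, we take both to consist of the arrows}, suitably ordered.

For each $i$ with $a_iJ\ne0$ choose $\sigma(i)$ with $a_iJ=a_ia_{\sigma(i)}A$. By induction on $m$, if $a_iJ^m\neq0$ then this module is generated by
\[ p_{i,m}=a_ia_{\sigma(i)}\cdots a_{\sigma^m(i)}. \]
We have $p_{i,m}b_j=0$ for $j\ne\sigma^m(i)$. Hence, if $a_iJ^{m+1}\ne0$, it is generated by
\[ q_{i,m}=p_{i,m}b_{\sigma^m(i)}. \]
We define $q_{i,m}$ only in this case, and call $\sigma^m(i)$ its \emph{label}. For fixed $i$, the $p_{i,m}$ form a basis of $a_iA$, the $q_{i,m}$ form a basis of $a_iJ$, and the $q_{i,m}$ with label $j$ form a basis of $a_iAb_j$.

\begin{lemma}\label{labels}
Suppose that $q_{i,m}$ and $q_{k,r}$ have the same label, that $m\ge r$, and that $(i,m)\ne(k,r)$. Then $m>r$, and there is $u\in J$ with $ua_k\in a_iA$ and $uq_{k,r}=q_{i,m}$.
\end{lemma}

\begin{proof}
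We claim that $\sigma$ is injective on $\{l\mid a_lJ^2\ne0\}$. Suppose that $l\ne l'$ lie in this set and $\sigma(l)=\sigma(l')=j$. Since $Ab_j$ is uniserial, we may assume that $b_lb_j\in Ab_{l'}b_j=Kb_{l'}b_j+Jb_{l'}b_j$. As $a_lb_{l'}=0$, it follows that $a_lb_lb_j\in a_lJ^3$. But $a_lb_l$ is a non-zero multiple of $p_{l,1}$ modulo $a_lJ^2$. So $a_lb_lb_j$ is a non-zero multiple of $q_{l,1}$ modulo $a_lJ^3$, a contradiction.

Applying the claim $r$ times to $\sigma^m(i)=\sigma^r(k)$ gives $k=\sigma^{m-r}(i)$. Thus $m>r$, and $u=p_{i,m-r-1}$ has the required properties.
\end{proof}

Consequently, a non-trivial linear combination of elements $q_{i,m}$ with a common label has the form
\begin{equation}\label{unit}
(\lambda+u)q,\qquad 0\ne\lambda\in K,\quad u\in J,
\end{equation}
where $q$ is the term with least $m$. The other terms lie in $Jq$. In particular, the combination is non-zero.

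Let $\cU$ be the additive closure of the simple modules and the modules $a_iA/a_iJ^m$. For $U\in\cU$ we have $UJ=\bigoplus_jUb_j$. Moreover, \emph{the radical of every uniserial module lies in $\cU$}: if $wA$ is uniserial, then $wJ=\sum_iwa_iA$ equals one of the $wa_iA$.

The minimal length argument in the next proof is adapted from \cite[Section 2]{GS}.

\begin{lemma}\label{approx}
Every module $X$ has a $\cU$-approximation $\eps\colon U\to X$ such that $\ker\eps$ is semisimple and $\ker\eps\cap Ub_j=0$ for all $j$. Its image contains $XJ+\soc X$.
\end{lemma}

\begin{proof}
Choose an approximation with $U$ of minimal length, and write $U=\bigoplus U_l$ with the $U_l$ indecomposable. Suppose that $0\ne z=(z_l)\in\ker\eps\cap\soc U\cap Ub_j$. If $z_l\ne0$, then $z_l$ is a multiple of the class of some $q_{i,m}$ with label $j$. Let $U_1$ be shortest among the summands with $z_l\neq 0$. By Lemma~\ref{labels} there are maps $h_l\colon U_1\to U_l$ with $h_l(z_1)=z_l$ and $h_1=\mathrm{id}$. The image of $(h_l)$ is a direct summand of $U$ with socle $Kz$. Hence $U/Kz\in\cU$, and $U/Kz\to X$ is a shorter approximation. This contradiction shows that $\ker\eps\cap\soc U\cap Ub_j=0$.

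If $\ker\eps$ were not semisimple, it would contain an element $y$ with $yJ\ne0=yJ^2$. Some $yb_j$ would then be a non-zero element of this intersection. So $\ker\eps\subseteq\soc U$, and the first statement follows. The second holds because $XJ$ is the sum of the modules $xa_iA$ with $x\in X$.
\end{proof}

\begin{lemma}\label{lift}
Let $\eps\colon U\to X$ be any surjective map with $\ker\eps\cap Ub_j=0$ for all $j$. If $NJ=\bigoplus_jNb_j$, then every map $N\to X$ factors through $\eps$.
\end{lemma}

\begin{proof}
Let $P\to N$ be a projective cover with kernel $\Omega$, and lift $P\to X$ to $h\colon P\to U$. An element of $\Omega$ has the form $\sum_jx_jb_j$. By hypothesis each $x_jb_j$ lies in $\Omega$. Thus $h(x_jb_j)\in\ker\eps\cap Ub_j=0$, and $h(\Omega)=0$.
\end{proof}

We now describe $J$. Let $\hat J=\bigoplus_ia_iA$, and let $\rho\colon\hat J\to J$ be the sum map. If $a_iJ\ne0$, let $z_i$ be the element $q_{i,m}$ which spans $\soc(a_iA)$. We call $i$ \emph{maximal} if $a_iJ\ne0$ and $Jz_i=0$. By Lemma~\ref{labels}, the $z_i$ with $i$ maximal have pairwise different labels.

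Partition $\{1,\dots,n\}$ into classes as follows. Two maximal indices $i,k$ are in the same class if $Kz_i=Kz_k$ in $A$; we call these classes maximal. Every other index forms a class by itself. For a class $\pi$ set $J_\pi=\sum_{i\in\pi}a_iA\subseteq J$. Part (1) below extends the description of the relations in \cite[Section 2]{S}.

\begin{lemma}\label{radical}
\begin{enumerate}
\item We have $\ker\rho\cap\hat Jb_j=0$ for all $j$, and $\rho^{-1}(\soc J)=\soc\hat J$. Moreover, $\ker\rho\subseteq\bigoplus_{i\text{ maximal}}Kz_i$.
\item The socle of $J_\pi$ is simple, and $J_\pi/\soc J_\pi\cong\bigoplus_{i\in\pi}a_iA/\soc(a_iA)$. The element $b_j$ acts non-trivially on the second socle of $J_\pi$ if and only if $j$ is the label of some $z_i$ with $i\in\pi$.
\item If two different classes share such a label, they can be named $\pi,\pi'$ so that $\pi'$ is not maximal and $J_{\pi'}$ embeds in $J_\pi$.
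\item Every map from a uniserial module to $J$ factors through $\bigoplus_\pi J_\pi\to J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first statement follows from \eqref{unit}. If $\rho(y)J=0$, it gives $yb_j=0$ for all $j$, which proves the second. Since also $\ker\rho\subseteq\hat JJ$, an element of $\ker\rho$ is a relation $\sum\lambda_iz_i=0$. Let $\zeta_j\in A$ be the sum of its terms with label $j$. For each $k$ we have $\sum_ja_k\zeta_j=0$ and $a_k\zeta_j\in a_kAb_j$, so $a_k\zeta_j=0$. Thus $J\zeta_j=0$. If $\zeta_j$ has any terms, write it in the form \eqref{unit}. Then $Jq=0$, so $q$ is the only term and its index is maximal.

(2) By (1), the socle and the second socle of $J_\pi$ are the images of those of $\bigoplus_{i\in\pi}a_iA$. The statements follow.

(3) By Lemma~\ref{labels} we may assume that $z_i=uz_k$, with $i\in\pi$, $k\in\pi'$, $u\in J$ and $ua_k\in a_iA$. So $k$ is not maximal, and multiplication by $u$ embeds $J_{\pi'}=a_kA$ in $a_iA$.

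(4) It suffices to lift the inclusion of a non-zero uniserial submodule $W\subseteq J$. Choose a local submodule $\hat W\subseteq\hat J$ with $\rho(\hat W)=W$. Let $y=(\lambda_iz_i)_i\in\hat W\cap\ker\rho$. Then $y\in\hat WJ=\bigoplus_j\hat Wb_j$. The non-zero components of $y$ have maximal indices, hence different labels, so each of them lies in $\hat W$. Their images lie in the simple module $\soc W$, so their indices belong to a single class. Thus $y$ maps to zero in $\bigoplus_\pi J_\pi$, and $\hat W\to\bigoplus_\pi J_\pi$ induces the required lift.
\end{proof}

Let $\fr$ be the span of the $z_i$ with $i$ maximal. It is an ideal with $J\fr=0=\fr J$. Set $\bar A=A/\fr$. By Lemma~\ref{radical}(1), \emph{the radical $J/\fr$ of $\bar A$ lies in $\cU$}.

We need the dual of Lemma~\ref{radical}. For a module $W$ set
\[ \Lambda(W)=\{k\mid Wa_k\not\subseteq WJ^2\}. \]
This set is non-empty unless $W$ is semisimple, and it contains $\Lambda(W')$ for every factor module $W'$ of $W$.

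\begin{prop}\label{dual}
There are local modules $T_\pi$, indexed by a finite set $\Pi$, a subset $\Pi'\subseteq\Pi$, and a submodule $T'$ of $T^\sharp=\bigoplus_{\pi\in\Pi'}T_\pi$ with the following properties.
\begin{enumerate}
\item $DA/\soc DA\cong T'\oplus\bigoplus_{\pi\notin\Pi'}T_\pi$. We have $T'J=T^\sharp J$, and $T_\pi J\in\cU$ for all $\pi$.
\item For $\pi\in\Pi'$, the projection $\mathrm{pr}_\pi\colon T'\to T_\pi$ is surjective, $T_\pi$ is not simple, and $T_\pi\not\subseteq T'$.
\item If two different indices have $\Lambda(T_\pi)\cap\Lambda(T_{\pi'})\ne\emptyset$ then, after possibly interchanging them, $\pi'\notin\Pi'$ and $T_{\pi'}$ is a factor module of $T_\pi$.
\item Every map from $T'$ to a direct sum of uniserial modules extends to $T^\sharp$.
\item If {\rm (S)} holds, then $NJ=\bigoplus_jNb_j$ for $N=T'$ and for all $N=T_\pi$. Moreover, $T_\pi$ has a generator annihilated by all $a_k$ with $k\notin\Lambda(T_\pi)$.
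\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{radical} to $A^{\rm op}$, interchanging the two families. Let $\Pi$ be the resulting set of classes, and let $T_\pi=D(\sum_{i\in\pi}Ab_i)$. Dualising gives inclusions
\[ DA/\soc DA\cong DJ\subseteq\bigoplus_\pi T_\pi\subseteq\bigoplus_iD(Ab_i) \]
of modules with the same radical. This radical lies in $\cU$, since the $D(Ab_i)$ are uniserial. The module $DJ$ projects onto each $T_\pi$, and it contains $T_\pi$ if $\pi$ is not maximal. Let $\Pi'=\{\pi\mid T_\pi\not\subseteq DJ\}$ and $T'=DJ\cap T^\sharp$. Then (1) and (2) hold, and (3) and (4) are dual to Lemma~\ref{radical}(2)--(4).

Suppose that (S) holds. Then $D(Ab_i)$ has a basis $\{p^*\}$ dual to the non-zero paths $p$ ending in $b_i$. For an arrow $a$, the space $D(Ab_i)a$ is spanned by the $p^*$ with $ap\ne0$. By (S) the sum of these spaces over all $a$ is direct. This property passes to direct sums and submodules. Finally, since $T_\pi$ contains the radical of $\bigoplus_{i\in\pi}D(Ab_i)$, it has a generator which is a combination of the duals of the longest paths in the $Ab_i$. An arrow sends this generator to a combination of the duals of the second longest paths, hence either to zero or outside $T_\pi J^2$.
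\end{proof}

\section{Proof of Theorem~\ref{upper}}

Let $\cN$ be the additive closure of $\cU$, $\bar A$, $T'$ and all the $T_\pi$. It has finitely many indecomposable objects. Every $N\in\cN$ is an $\bar A$-module and has $NJ\in\cU$.

\begin{prop}\label{key}
Every module $X$ has an $\cN$-approximation whose kernel $Y$ satisfies $\pd_\cN Y\le1$. In particular, $\pd_\cN X\le2$.
\end{prop}

\begin{proof}
Let $\eps\colon U\to X$ be as in Lemma~\ref{approx}. Choose $g\colon Z\to X$, with $Z\in\cN$ of minimal length, such that $(\eps,g)$ is an $\cN$-approximation. Let $Y$ be its kernel, and fix a decomposition of $Z$ into indecomposables. By minimality, no summand of $Z$ lies in $\cU$. Also, for any map $W\to Y$, none of its components into the summands of $Z$ is an isomorphism, since otherwise that summand could be omitted.

Set $Y^0=Y\cap(U\oplus ZJ)$. Since $ZJ\in\cU$, \eqref{split} gives $Y^0\cong\ker\eps\oplus ZJ\in\cU$. We regard $Y/Y^0$ as a submodule of $Z/ZJ$. For $f\colon W\to Y$ we write $\bar f\colon W\to Y/Y^0$ for the induced map.

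\emph{Step 1. If $W\in\cU$, then $\bar f=0$.}

We may assume that $W$ is indecomposable. It cannot map onto a local summand of $Z$, as that summand would lie in $\cU$. So it suffices to show that a uniserial submodule $vA$ of $T'$ lies in $T'J$. Suppose not. Since $T'$ contains $T^\sharp J$ but none of the summands of $T^\sharp$, the element $v$ has components outside the radical in two summands $T_\pi$ and $T_{\pi'}$. Take $k\in\Lambda(T_\pi)$ and $k'\in\Lambda(T_{\pi'})$. By Proposition~\ref{dual}(3), the summands of $T^\sharp$ have pairwise disjoint sets $\Lambda$. Hence $va_k$ and $va_{k'}$ are linearly independent modulo $T^\sharp J^2$. This contradicts $\dim vJ/vJ^2\le1$.

\emph{Step 2. If $W$ is an indecomposable summand of $T'$, then $f$ factors through $T^\sharp$.}

First consider a surjection $h\colon T'\to T_\pi$ with $T_\pi$ not simple, and take $k\in\Lambda(T_\pi)$. Then $k\in\Lambda(T_{\pi_0})$ for a unique $\pi_0\in\Pi'$, and there is a surjection $s\colon T_{\pi_0}\to T_\pi$. If $v\in T'$ and $\mathrm{pr}_{\pi_0}(v)$ is in the radical, then $va_k\in T^\sharp J^2=T'J^2$. So $h(v)a_k\in T_\pi J^2$, and therefore $h(v)\in T_\pi J$. It follows that
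\begin{equation}\label{top}
h\equiv\lambda\, s\,\mathrm{pr}_{\pi_0}\pmod{T_\pi J}\qquad\text{for some }\lambda\in K.
\end{equation}

Now compose $f$ with the projection $T'\to W$. Let $h\colon T'\to W'$ be a component of the composite, where $W'$ is an indecomposable summand of $U\oplus Z$. We claim that $h$ extends to $T^\sharp$. By Proposition~\ref{dual}(4), this holds if $W'\in\cU$ or if $\im h\subseteq W'J$. There are three cases left, in each of which $W\to W'$ is not an isomorphism.
\begin{itemize}
\item If $W'$ is projective over $\bar A$, then $W\to W'$ is not surjective, so $\im h\subseteq W'J$.
\item If $W'=T_\pi$ and $h$ is surjective, then by \eqref{top} it is a sum of two maps which extend.
\item If $W'$ is a summand of $T'$, then $h$ is a nilpotent endomorphism of $T'$. For $\pi\in\Pi'$, \eqref{top} gives $\mathrm{pr}_\pi h\equiv\lambda_\pi\mathrm{pr}_\pi$ modulo $T_\pi J$. Nilpotence forces $\lambda_\pi=0$. So $\im h\subseteq W'\cap T'J=W'J$.
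\end{itemize}
We obtain an extension $\tilde f\colon T^\sharp\to U\oplus Z$. The map $(\eps,g)\tilde f$ factors through the semisimple module $T^\sharp/T'$. So it equals $\eps f'$ for some $f'\colon T^\sharp\to U$ vanishing on $T'$. Then $\tilde f-(f',0)$ maps into $Y$ and extends $f$.

\emph{Step 3. A resolution of $Y$.}

Consider the local modules $T_\pi$ and $e_v\bar A$. Choose maps $f_k\colon W_k\to Y$ from such modules, as few as possible, so that for every map $f$ from such a module to $Y$ the map $\bar f$ factors through $(\bar f_k)\colon\bigoplus W_k\to Y/Y^0$. By Steps 1 and 2,
\begin{equation}\label{second}
Y^0\oplus\bigoplus_kW_k\longrightarrow Y
\end{equation}
is an $\cN$-approximation. Let $y_k\in Z/ZJ$ span the image of $\bar f_k$. By minimality $y_k\ne0$, so $W_k$ is not simple by Step 1. Minimality also gives:

($*$) no $y_k$ is a linear combination of other $y_l$ with $W_l$ a factor module of $W_k$.

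We claim that the $y_k$ are linearly independent. Suppose there is a relation. We may assume that all $W_k$ occurring in it have the same top. By ($*$) none of them is projective over $\bar A$, so all have the form $T_\pi$. Let $W_1$ be one of greatest length. Write the relation as $y'+y''=0$, where $y'$ collects the terms with $\Lambda(W_k)\cap\Lambda(W_1)\ne\emptyset$. By Proposition~\ref{dual}(3), these $W_k$ are factor modules of $W_1$.

Multiplication by $a_i$ defines a map $Z/ZJ\to ZJ/ZJ^2$. It kills $y'$ if $i\notin\Lambda(W_1)$, and it kills $y''$ if $i\in\Lambda(W_1)$. So all these maps kill $y'$. Their common kernel is zero: this is clear for a non-simple local module, hence for $T^\sharp$, hence for $T'$, and hence for $Z$. Thus $y'=0$, contradicting ($*$).

By the claim, the kernel of \eqref{second} is isomorphic to $\bigoplus_kW_kJ\in\cU$. Hence $\pd_\cN Y\le1$.
\end{proof}

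\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\cM$ be the additive closure of $A$, $DA$ and $\cN$, and let $X$ be indecomposable and not injective. Take $N_0\to X$ as in Proposition~\ref{key}, with kernel $Y$ and image $X'$. Then $X/X'$ is semisimple. Lift its projective cover to a map $P\to X$. Every map $DA\to X$ factors through $DA/\soc DA\in\cN$. So $N_0\oplus P\to X$ is an $\cM$-approximation. Its kernel $Y_1\subseteq N_0\oplus PJ$ is an $\bar A$-module, and there is an exact sequence
\[ 0\to Y\to Y_1\to PJ\to0. \]
For $N\in\cN$, any composite $N\to PJ\to X$ lifts to $N_0$. So the sequence stays exact under $\Hom_A(N,-)$, and
\[ \pd_\cN Y_1\le\max(1,\pd_\cN J). \]

Next we show that $\pd_\cM Y_1\le\pd_\cN Y_1$. A resolution of $Y_1$ by $\cN$-approximations is exact, because $\bar A\in\cN$. Let $E\notin\cN$ be an indecomposable injective module. It embeds neither in a module of $\cN$ nor in $PJ$, and so not in $Y_1$. Therefore $\Hom_A(E,-)$ agrees with $\Hom_A(E/\soc E,-)$ on all terms of the resolution, and it preserves exactness. We conclude that
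\[ \pd_\cM X\le1+\max(1,\pd_\cN J). \]

By Proposition~\ref{key} we have $\pd_\cN J\le2$, so $\repdim(A)\le5$ by Lemma~\ref{aus}.

Suppose that (S) holds. By Lemmas~\ref{lift} and~\ref{radical}(1) and Proposition~\ref{dual}(5), all maps to $J$ from $\cU$, $T'$ and the $T_\pi$ factor through $\rho\colon\hat J\to J$. So do all maps from $\bar A$, as $\rho$ is a surjection of $\bar A$-modules. Thus $\rho$ is an $\cN$-approximation with semisimple kernel. Hence $\pd_\cN J\le1$ and $\repdim(A)\le4$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

By Theorem~\ref{upper}, only lower bounds are needed. The notation of this section is independent of the two preceding ones.

Let $A$ be any algebra and $d\ge2$. Let $R$ be the localisation of $K[x_1,\dots,x_d]$ at a non-zero element. Let $L$ be an $R\otimes A$-module which is free of finite rank over $R$. For a point $\lambda\in K^d$ of $\operatorname{Spec}R$ put $t_i=x_i-\lambda_i$ and
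\[ L_\lambda=L/(t_1,\dots,t_d)L,\qquad L_\lambda^{(i)}=L/(t_i^2,\ t_k:k\ne i)L. \]
Multiplication by $t_i$ gives exact sequences $\xi_i\colon0\to L_\lambda\to L_\lambda^{(i)}\to L_\lambda\to0$. The following is a relative version of Oppermann's criterion \cite{O}.

\begin{lemma}\label{criterion}
If $\repdim(A)\le d+1$, then the following holds for all $\lambda$ in a dense open set. For every complex $C=(\cdots\to C_1\to C_0)$ in $\add(A\oplus DA)$, the sequences $\Hom_A(C,\xi_i)$ are exact, and the composite of their connecting maps
\[ \delta_d\cdots\delta_1\colon H^0\Hom_A(C,L_\lambda)\to H^d\Hom_A(C,L_\lambda) \]
is zero.
\end{lemma}

\begin{proof}
Choose $M$ with $A\oplus DA\in\add M$ such that $\Gamma=\End_A(M)$ has global dimension at most $d+1$. A projective presentation $P_1\to P_0\to M$ gives a map $\Phi\colon\Hom_A(P_0,L)\to\Hom_A(P_1,L)$ of finitely generated projective $R$-modules. For any $R$-module $V$ we have $\Hom_A(M,V\otimes_RL)=\ker(V\otimes_R\Phi)$. Over the dense open set where the cokernel of $\Phi$ is locally free, this functor of $V$ is exact.

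For $\lambda$ in this set, each $\Hom_A(M,\xi_i)$ is therefore a self-extension of the $\Gamma$-module $G=\Hom_A(M,L_\lambda)$. Now $\Hom_A(M,C)$ is a complex of projective $\Gamma$-modules, and
\[ H^r\Hom_A(C,L_\lambda)=\Hom_{\mathrm D(\Gamma)}(\Hom_A(M,C),G[r]). \]
Up to sign, $\delta_d\cdots\delta_1$ is composition with the product of the $d$ self-extensions, an element of $\Ext^d_\Gamma(G,G)$. An injective copresentation of $L_\lambda$ shows that $G$ is a second syzygy. So $\pd G\le d-1$, and this group is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Fix $\omega\in K\setminus\{0,1\}$ and put $(\kappa_1,\dots,\kappa_4)=(\omega,-1,-\omega,1)$. Let $Q$ consist of eight paths
\[ 0\xrightarrow{\ \alpha_{ij}\ }(i,j)\xrightarrow{\ \beta_{ij}\ }\infty\qquad(1\le i\le2,\ 1\le j\le4) \]
with a common source and a common sink. Write $p_{ij}=\alpha_{ij}\beta_{ij}$. Define $A$ by the four relations
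\begin{equation}\label{rel}
p_{21}-p_{11}=p_{22}-p_{12}=p_{23}-p_{13}=p_{24}-p_{14},\qquad\sum_j\kappa_jp_{1j}=0.
\end{equation}
Then (S) holds, $J^3=0$, and $\dim A=10+16+4=30$. (This algebra is suggested by the eight base points of a net of quadrics in $\mathbb P^3$; compare the three-block collections on del Pezzo surfaces of degree two \cite{KN}.)

Write $s=x_1$ and $u=x_2$. Put $u_1=1$, $u_2=u$ and
\[ (m_1,m_2,m_3,m_4)=\bigl(1-\omega s,\ \omega-s,\ s(s-\omega),\ s(\omega s-1)\bigr). \]
Let $R$ be obtained from $K[s,u]$ by inverting $u$ and the $m_j$. We have $\omega(m_1-m_3)=m_2-m_4$ and $m_1m_3=m_2m_4$. Hence
\[ \sum_j\kappa_j=\sum_j\kappa_jm_j=\sum_j\kappa_jm_j^{-1}=0. \]
Let $L$ be $R^2$ at the source and the sink, and $R$ at the other vertices. Let the arrows act on row vectors by
\[ \alpha_{ij}=\begin{pmatrix}1\\(u_im_j)^{-1}\end{pmatrix},\quad\beta_{ij}=\begin{pmatrix}u_i&m_j\end{pmatrix},\quad\text{so that}\quad p_{ij}=\begin{pmatrix}u_i&m_j\\m_j^{-1}&u_i^{-1}\end{pmatrix}. \]
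These matrices satisfy \eqref{rel}, so $L$ is an $R\otimes A$-module.

Suppose that $\repdim(A)\le3$. Apply Lemma~\ref{criterion} with $d=2$ to a projective resolution of $L_\lambda$ and the identity of $L_\lambda$. For general $\lambda$ we get $\delta_2(\xi_1)=0$. So $\xi_1$ is the pushout of an extension of $L_\lambda$ by $L_\lambda^{(2)}$. On the middle term of this extension, in a suitable basis, each arrow $\gamma$ acts by a block matrix
\[ \begin{pmatrix}\gamma&\partial_s\gamma&\gamma'\\0&\gamma&\partial_u\gamma\\0&0&\gamma\end{pmatrix} \]
for some $\gamma'$. Here and below, all functions are evaluated at $\lambda$. The upper right blocks of the paths $p_{ij}$ are
\[ B_{ij}=\alpha_{ij}\beta'_{ij}+\partial_s\alpha_{ij}\,\partial_u\beta_{ij}+\alpha'_{ij}\beta_{ij}, \]
and they must satisfy \eqref{rel}. So do the adjugates
\[ Y_{ij}=\begin{pmatrix}u_i^{-1}&-m_j\\-m_j^{-1}&u_i\end{pmatrix} \]
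of the $p_{ij}$. Write $B_{2j}=B_{1j}+B$ and $Y_{2j}=Y_{1j}+Y$. Then
\[ \sum_j\kappa_j\tr(B_{2j}Y_{2j}-B_{1j}Y_{1j})=\sum_j\kappa_j\tr(B_{1j}Y+BY_{1j}+BY)=0. \]
On the other hand, $Y_{ij}\alpha_{ij}=0$ and $\beta_{ij}Y_{ij}=0$. So $\tr(B_{ij}Y_{ij})=\partial_u\beta_{ij}\,Y_{ij}\,\partial_s\alpha_{ij}$. This is $0$ for $i=1$, and $\partial_sm_j/(um_j)$ for $i=2$. Hence the rational function $\sum_j\kappa_j\,\partial_sm_j/m_j$ vanishes on a dense set. But its residue at $s=0$ is $\kappa_3+\kappa_4=1-\omega\ne0$. This contradiction shows that $\repdim(A)=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
\emph{The algebra.} Let $S_r$ be the space of polynomials of degree at most $r$ in variables $u_1,\dots,u_4$. Let $\Delta\subset K^4$ be a finite set on which no non-zero element of $S_4$ vanishes, for instance a product of four sets of five elements. Put $\Sigma=\Delta\times\{0,1,2\}$. For $i=(z,r)\in\Sigma$ and a polynomial $h$, write $h(i)=h(z)$. Fix $o\in\Delta$, and let $H\subset\Sigma$ consist of all $(z,0)$ and all $(z,1)$ other than $(o,1)$. Let $Q$ be the quiver with multiple arrows
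\[ 1\xrightarrow{\ \alpha_i\ (i\in\Sigma)\ }2\xrightarrow{\ \beta_i\ (i\in\Sigma)\ }3\xrightarrow{\ \gamma_i\ (i\in H)\ }4. \]
The span of the $\beta_i$ has a second basis, given by
\[ \beta'_i=\beta_i\ \ (i\in H),\qquad\beta'_{z,2}=\beta_{z,2}-\beta_{z,0}-\beta_{z,1},\qquad\beta'_{o,1}=\sum_{z\in\Delta}\beta_{z,1}. \]
Let $I$ be generated by all paths of length three and by the elements
\begin{itemize}
\item $\alpha_i\beta_k$ and $\beta'_k\gamma_i$, for $i\ne k$;
\item $\bigl(\sum_{i\in\Sigma}q(i)\alpha_i\bigr)\beta'_k$, for $q\in S_2$ and $k\notin H$;
\item $\sum_{i\in H}c_i\beta_i\gamma_i$, whenever $\sum_{i\in H}c_ih(i)=0$ for all $h\in S_1$.
\end{itemize}
Let $A=KQ/I$. The $\alpha_i,\beta'_i,\gamma_i$ generate uniserial right ideals of length at most two, with sum $J$. The $\alpha_i,\beta_i,\gamma_i$ do the same on the left. So $A$ is multiserial.

Let $E=D(Ae_4)$ be the injective module at the vertex $4$. Then $Ee_1=0$ and $Ee_2=S_1$, and $Ee_3$ has a basis $\gamma_k^*$, $k\in H$. For $h\in S_1$ we have $h\beta'_k=h(k)\gamma_k^*$ if $k\in H$, and $h\beta'_k=0$ otherwise. Hence, if $Xe_4=0$, a map $E\to X$ is the same as a linear map $\varphi\colon S_1\to Xe_2$ such that
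\begin{equation}\label{homE}
\varphi(h)\beta'_k=0\quad\text{whenever }k\notin H\text{ or }h(k)=0.
\end{equation}
In particular, each $\theta\in S_1$ gives a map
\[ \varphi_\theta\colon E\to e_1A,\qquad h\mapsto\sum_i\theta(i)h(i)\alpha_i. \]

\emph{The lattice.} Let $R=K[x_1,x_2,x_3]$. Put $x_4=0$ and $l_p=u_p-x_p\in R\otimes S_1$ for $1\le p\le4$. By the choice of $\Delta$, there are $\mu_z\in R$ with
\begin{equation}\label{mu}
\sum_{z\in\Delta}\mu_zf(z)=\frac{\partial f}{\partial u_4}(x_1,x_2,x_3,0)\qquad\text{for all }f\in R\otimes S_4.
\end{equation}
Put $F_z=\mu_z\cdot(l_1(z),\dots,l_4(z))\in R^4$. Define $L$ by
\[ Le_1=\bigoplus_pRl_p,\qquad Le_2=\bigoplus_{i\in\Sigma}R\eta_i,\qquad Le_3=R\oplus R^4,\qquad Le_4=0. \]
The arrows act by $l\alpha_i=l(i)\eta_i$, by $\eta_i\beta_k=0$ for $i\ne k$, and by
\[ \eta_{z,0}\beta_{z,0}=(1,0),\qquad\eta_{z,1}\beta_{z,1}=(0,F_z),\qquad\eta_{z,2}\beta_{z,2}=(1,F_z). \]
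Write $[f]=\sum_if(i)\eta_i$. We claim that
\begin{equation}\label{vanish}
[f]\beta'_k=0\qquad\text{for }k\notin H\text{ and }f\in\textstyle\sum_pl_p\,(R\otimes S_2).
\end{equation}
For $k=(z,2)$ this is immediate. For $k=(o,1)$ it follows from \eqref{mu}, since each $fl_p$ vanishes to second order at $(x_1,x_2,x_3,0)$. By \eqref{vanish}, $L$ satisfies the relations of $A$. Moreover, by \eqref{homE}, each $f\in\sum_pl_p(R\otimes S_1)$ gives a map
\[ \psi_f\colon E\to L,\qquad h\mapsto[fh]. \]
The composite of $\varphi_\theta$ with the map $e_1A\to L$ defined by $l\in Le_1$ is $\psi_{\theta l}$.

\emph{The complex.} Suppose that $\repdim(A)\le4$, and take $\lambda$ as in Lemma~\ref{criterion} with $d=3$. Put $\lambda_4=t_4=0$ and $n_p=u_p-\lambda_p=l_p+t_p\in S_1$. Let $v_1,\dots,v_4$ be a basis of $K^4$, and let $\iota_p$ be the corresponding contractions of $\bigwedge K^4$. Consider the Koszul differentials $\partial=\sum_pn_p\iota_p$ and $\partial'=\sum_pl_p\iota_p$. Define maps
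\[ C_2=(e_2A)^4\longrightarrow C_1=E^6\longrightarrow C_0=(e_1A)^4 \]
by the transposes of the matrices of $\partial\colon\bigwedge^3\to\bigwedge^2\to\bigwedge^1$. In the left map, an entry $n_p$ is read as $e_2\mapsto n_p\in Ee_2$. In the right map, it is read as $\varphi_{n_p}$. The composite is zero because $\varphi_\theta(h)=\varphi_h(\theta)$. We complete the complex $C$ by a projective cover $C_3$ of the kernel of $C_2\to C_1$.

Now set
\begin{align*}
y_0&=\partial'(v_1\wedge v_2\wedge v_3\wedge v_4),\\
y_1&=\partial'(v_2\wedge v_3\wedge v_4),\\
y_2&=\partial'(v_3\wedge v_4)=l_3v_4-l_4v_3.
\end{align*}
We regard $y_r$ as an element of $\Hom_A(C_r,L)$, reading a coefficient $f$ as $f$, $\psi_f$ or $[f]$ for $r=0,1,2$ respectively. The differential of $\Hom_A(C,L)$ then acts on $y_0$ and $y_1$ as $\partial$. From $\partial\partial'=-\sum_pt_p\partial'\iota_p$ we get
\[ \partial y_0\equiv-t_1y_1\pmod{t_2,t_3},\qquad\partial y_1\equiv-t_2y_2\pmod{t_1,t_3}. \]
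So $y_0$ defines a class in $H^0\Hom_A(C,L_\lambda)$, and $\delta_2\delta_1$ maps it to the class of $y_2$. By Lemma~\ref{criterion}, $\delta_3$ kills the latter. This means that there is $w=(w_p)\in(L_\lambda e_2)^4$ such that
\[ y=y_2+t_3w\colon C_2\to L_\lambda^{(3)} \]
vanishes on the kernel of $C_2\to C_1$. Write $w_p=\sum_iw_p(i)\eta_i$.

\emph{The contradiction.} The map $C_2\to C_1$ sends $(r_p)_p$ to $(n_qr_p-n_pr_q)_{q<p}$. For $k\notin H$ we have $E\beta'_k=0$, so its kernel contains $\beta'_k$ placed in any one coordinate. With \eqref{vanish} this gives $w_p\beta'_k=0$. For $k=(z,2)$ we obtain $w_p(z,2)=w_p(z,0)$, and then $w_p(z,1)F_z(\lambda)=w_p(z,0)F_z(\lambda)$. For $k=(o,1)$ we obtain $\sum_zw_p(z,1)F_z(\lambda)=0$. Combining these and taking the $p$-th coordinate gives
\begin{equation}\label{one}
\sum_z\mu_z(\lambda)\,n_p(z)\,w_p(z,0)=0\qquad(1\le p\le4).
\end{equation}
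For each $z\in\Delta$, the kernel also contains $(n_p(z)\beta_{z,0})_p$. Applying $y$ to this element and using $n_4l_3-n_3l_4=-t_3u_4$, we find
\[ \sum_pn_p(z)\,w_p(z,0)=u_4(z). \]
Multiply by $\mu_z(\lambda)$ and sum over $z$. The left hand side becomes $0$ by \eqref{one}, and the right hand side becomes $1$ by \eqref{mu}. Hence $\repdim(A)=5$.
\end{proof}

\section{Proofs of Theorem~\ref{three} and Corollary~\ref{findim}}

We return to the notation of Sections 2 and 3. Let $X$ be an $\bar A$-module, and take $\eps\colon U\to X$ as in Lemma~\ref{approx}. Following \cite{EHIS}, lift the projective cover over $\bar A$ of the semisimple module $X/\im\eps$ to a map $\bar P\to X$. Since $\bar PJ\in\cU$, \eqref{split} gives an exact sequence
\begin{equation}\label{short}
0\to\ker\eps\oplus\bar PJ\to U\oplus\bar P\to X\to0
\end{equation}
whose left hand term lies in $\cU$.

\begin{proof}[Proof of Theorem~\ref{three}]
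(1) Since $\fr\subseteq\soc A$, every indecomposable non-projective module $X$ is an $\bar A$-module. The surjection in \eqref{short} is an approximation for the additive closure of $A$, $\bar A$ and $\cU$. Now apply Lemma~\ref{aus}.

(2) The ideal $I$ is spanned by paths and by combinations of two paths. So non-zero paths which are pairwise non-proportional in $A$ are linearly independent. By Lemma~\ref{radical}(1), applied on both sides, $J=\bigoplus_\pi J_\pi$ and $T'=0$. Let $\cM$ now be the additive closure of $A$, $DA$, $J$ and $\cN$. Let $X$ be indecomposable and not injective. Take $\eps\colon U\to X$ as in Lemma~\ref{approx}, and put $X'=\im\eps$.

Choose $g\colon J_0=\bigoplus_\pi J_\pi^{m_\pi}\to X$, with $J_0$ of minimal length, such that every map $J\to X$ factors through $\eps'=(\eps,g)$. Only maximal classes $\pi$ occur. Moreover, $g$ is injective on each $\soc(J_\pi^{m_\pi})$. Otherwise it would vanish on the socle of a summand isomorphic to $J_\pi$, and this summand could be omitted because $J_\pi/\soc J_\pi\in\cU$.

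We claim that $\ker\eps'\in\cU$. Let $\rho_0\colon\hat J_0\to J_0$ be the direct sum of the surjections $\bigoplus_{i\in\pi}a_iA\to J_\pi$, and write $g\rho_0=\eps h$. In particular $\im\eps'=X'$. The socle of $\hat J_0$ is the direct sum of the spaces $(Kz_i)^{m_\pi}$ with $i\in\pi$. The map $h$ sends each of them injectively into $Ub_j$, where $j$ is the label of $z_i$. These labels are pairwise different, so $h$ is injective. Let $S$ be a complement of $h(\ker\rho_0)$ in the semisimple module $\ker\eps$. Then $(s,y)\mapsto(s+h(y),-\rho_0(y))$ is an isomorphism $S\oplus\hat J_0\to\ker\eps'$. This proves the claim.

We now argue as in Step 3 of Proposition~\ref{key}, with the local modules $T_\pi$, $e_v\bar A$ and $e_vA$. Choose maps $f_k\colon W_k\to X$ from such modules, as few as possible, so that every map from such a module to $X$ factors through $(f_k)$ modulo $X'$. Maps from these modules to $X'$ lift to $U$, either by projectivity or by Lemma~\ref{lift} and Proposition~\ref{dual}(5). Maps from $DA$ factor through $\bigoplus_\pi T_\pi$. Hence
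\begin{equation}\label{last}
U\oplus J_0\oplus\bigoplus_kW_k\longrightarrow X
\end{equation}
is an $\cM$-approximation.

Let $x_k$ be the image under $f_k$ of a generator, chosen as in Proposition~\ref{dual}(5) if $W_k=T_\pi$. By minimality, ($*$) holds for the classes of the $x_k$ in $X/X'$. Suppose these classes satisfy a linear relation. As in Step 3, we may assume that it involves only non-simple modules $T_\pi$, with $W_1$ of greatest length, and we split it as $x'+x''=\eps(u)$. Here $x'$ involves only factor modules of $W_1$ and is killed by the $a_i$ with $i\notin\Lambda(W_1)$. The element $x''$ is killed by the $a_i$ with $i\in\Lambda(W_1)$.

The module $U$ has a basis each of whose elements is killed by all arrows but at most one. So $u=u'+u''$, where $u'$ and $u''$ have the same annihilation properties as $x'$ and $x''$. Then $x'-\eps(u')=\eps(u'')-x''$ is killed by all arrows, and so lies in $\soc X\subseteq X'$. Thus $x'\in X'$, contradicting ($*$).

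The $x_k$ are therefore linearly independent modulo $X'$. Each $W_kJ$ lies in $\cU$ or in $\add J$. By \eqref{split}, the kernel of \eqref{last} is isomorphic to $\ker\eps'\oplus\bigoplus_kW_kJ\in\cM$. Lemma~\ref{aus} gives $\repdim(A)\le3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{findim}]
Since $J\fr=0$, every first syzygy is an $\bar A$-module. By \eqref{short}, Theorem~\ref{IT} applies with $V$ the direct sum of $\bar A$ and the indecomposable modules in $\cU$.
\end{proof}

\end{document}
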